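# Null Steering Revisited: Exact Orthogonality with Two Movable Antennas per Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that, for almost all directions, a linear array of $N$ movable antennas can place exact nulls on $M$ interferers while keeping its full gain toward a desired user if and only if $N\ge 2M$. The known product construction needs $2^M$ antennas. We also prove that the smallest linear array making the channels of $K$ users exactly orthogonal has $K(K-1)$ antennas, again for almost all directions. The arrays are obtained from ergodic nulling, followed by a small correction of the positions. The lower bound, of two antennas per constraint, holds for every pattern of orthogonality constraints and rests on Ax's functional transcendence theorem. For planar arrays, the largest number of exact nulls at full gain is shown to be $2\lfloor N/2\rfloor$.

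## I. Introduction

An array with fixed geometry generally pays for each null with a loss of gain. When the antennas can be moved, the loss may be avoided altogether: one looks for positions at which the steering vectors of the interferers are orthogonal to that of the desired user. The basic question is how many antennas this takes.

If approximate orthogonality is enough, the answer is due to Leshem and Erez [1]. By Weyl's equidistribution theorem, the spacing of a single pair of antennas controls the phases of any number of rationally independent directions. Two antennas therefore suppress any number of interferers to any prescribed level. For a given placement, however, some interference remains, and it dominates at high signal-to-noise ratio (SNR).

Exact nulls were studied by Zhu, Ma and Zhang [2]. They showed that $N$ antennas null $M$ directions at full gain whenever $N$ has at least $M$ prime factors, counted with multiplicity. The smallest such $N$ is $2^M$. The more demanding problem of making all users mutually orthogonal was recently taken up by Do and Lozano [3].

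In this paper we determine the antenna count in both problems, for almost all directions. It equals twice the number of pairs that must be orthogonal. For example, nulling ten interferers takes exactly $20$ antennas, where [2] uses $1024$. Orthogonalizing eight users takes exactly $56$.

The construction applies the idea of [1] to each antenna separately. We first design a table of phases, one for each user and antenna, without regard to geometry. Equidistribution supplies positions that reproduce the table approximately. If the table satisfies a rank condition, a small displacement of the antennas removes the remaining error.

The converse cannot be obtained by counting equations, since these may be dependent. Indeed, a symmetric array has a real response, so half of its equations hold automatically. We show that no other structure saves more.

### A. Further related work

The array of [2] is a Minkowski sum of uniform arrays, each contributing one null, so the sizes of the factors multiply. Do and Lozano [3] describe orthogonality requirements by a graph on the users and study them through Minkowski arrays and covering numbers. We use the same graph description. Near-field versions of null steering appear in [4], and an alignment scheme with $2^{K-2}$ fluid antennas per array appears in [5]. We know of no earlier result that determines either of the two antenna counts.

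Combining Kronecker's theorem with an implicit function argument is a known device. It has been used for delay equations [6], and related density arguments are used for systems of exponential sums [7], [8]. Lemma 3 below is a form of the standard use of Ax's theorem [9] to control intersections with the graph of the exponential; see [7], [10]. The contributions here are the phase tables and Lemma 4, which converts that control into an antenna count.

Section II gives the model. Section III states the main theorem and proves achievability for null steering. Section IV treats full orthogonalization, and Section V proves the converse. Planar arrays are considered in Section VI, and Section VII discusses the scope of the results.

## II. Movable Arrays with Orthogonality Constraints

We work under the following assumptions.

- **A1.** There are $K$ narrowband far-field sources, with direction cosines $u_1,\dots,u_K$ known to the receiver.
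- **A2.** The antennas lie on a line at positions $x_1,\dots,x_N$, measured in units of $\lambda/2\pi$.
- **A3.** The aperture is unrestricted. A minimum spacing may be imposed.
- **A4.** "Almost all" refers to Lebesgue measure on the direction cosines.

The steering vector is $\mathbf a(u)=(e^{ix_nu})_{n=1}^N$. Thus
$$
\mathbf a(u_l)^H\mathbf a(u_k)=F(u_k-u_l),\qquad F(\omega)=\sum_{n=1}^Ne^{ix_n\omega}.
$$
Let $G$ be a simple graph on the users with $M\ge1$ edges. Orient each edge $e=(k,l)$ arbitrarily and put $\omega_e=u_k-u_l$. The array *realizes* $G$ if
$$
F(\omega_e)=0\quad\text{for every edge }e. \tag{1}
$$

Two graphs are of particular interest.

*Null steering.* A unit-norm beamformer has gain $N$ toward $u_1$ only if it is proportional to $\mathbf a(u_1)$. Full gain with $M$ nulls is therefore possible exactly when the array realizes the star centered at user 1.

*Orthogonalization.* By Hadamard's inequality, the uplink sum capacity is at most $\sum_k\log(1+N\,\mathrm{SNR}_k)$. For positive SNRs, equality holds exactly when the array realizes the complete graph.

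## III. Exact Nulls via Ergodic Placement

Call $G$ *graceful* [11] if its vertices have integer labels $q_k$ such that the numbers $|q_k-q_l|$, over all edges, are exactly $1,\dots,M$. A star is graceful: label its center $0$ and its leaves $1,\dots,M$.

**Theorem 1 (Main Theorem).** *Let $G$ have $K$ vertices and $M$ edges.*

*(a) For almost all directions, no linear array with fewer than $2M$ antennas realizes $G$.*

*(b) Suppose that $u_2-u_1,\dots,u_K-u_1$ are linearly independent over $\mathbb Q$. If $G$ is graceful, it can be realized with every $N\ge2M$. If $G$ is complete, it can be realized with $N=2M=K(K-1)$. In both cases the minimum spacing can be made arbitrarily large.*

The hypothesis in (b) holds for almost all directions. In particular, in a $K$-user line-of-sight interference channel, a receiver with $2(K-1)$ movable antennas attains its interference-free rate at every SNR. One placement serves for all SNRs, and the transmitters need no knowledge of the directions.

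To prove (b), we separate the choice of phases from the choice of positions. Index the antennas by a set with an involution $n\mapsto-n$ having at most one fixed point.

**Definition.** A *table* is a real array $(\theta_{k,n})$ with $\theta_{k,-n}=-\theta_{k,n}$. For $e=(k,l)$, write $\theta_{e,n}=\theta_{k,n}-\theta_{l,n}$. The table is *balanced* if $\sum_n\cos\theta_{e,n}=0$ for every edge. It is *regular* if the matrix $(\sin\theta_{e,n})$ has rank $M$.

**Lemma 1.** *If a balanced regular table with $N$ columns exists, then for directions as in Theorem 1(b), $G$ is realized by $N$ antennas with arbitrarily large minimum spacing.*

*Proof.* We recall the Kronecker–Weyl theorem [12]. If $\gamma_1,\dots,\gamma_m$ are linearly independent over $\mathbb Q$, then for every $X$ the points $(\xi\gamma_1,\dots,\xi\gamma_m)$ with $\xi>X$ are dense modulo $2\pi$.

Subtracting the first row from all rows, we may assume that $\theta_{1,n}=0$. Choose one index from each of the $p=\lfloor N/2\rfloor$ pairs $\{n,-n\}$, and call these indices $1,\dots,p$. There are arbitrarily large $\xi_n$ such that
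$$
\xi_n(u_k-u_1)\equiv\theta_{k,n}+\epsilon_{k,n}\pmod{2\pi},
$$
with errors $\epsilon_{k,n}$ as small as desired. Place antennas at $\pm(\xi_n+\rho_n)$, and one at the origin if $N$ is odd. Then
$$
F(\omega_e)=N-2p+2\sum_{n=1}^p\cos(\theta_{e,n}+\epsilon_{e,n}+\rho_n\omega_e). \tag{2}
$$
The right side is a function of $(\epsilon,\rho)$ that does not otherwise involve $\xi$. It vanishes at $(0,0)$. Its derivative in $\rho$ there is $(-2\omega_e\sin\theta_{e,n})$, which has rank $M$.

By the implicit function theorem, for every sufficiently small $\epsilon$ there is a $\rho$ with $|\rho_n|<1$ that makes (2) vanish for all edges. Choosing $\xi_1,\xi_2,\dots$ successively large gives the spacing. ∎

*Proof of Theorem 1(b) for graceful graphs.* Let $n$ run from $-(N-1)/2$ to $(N-1)/2$ in unit steps, and set $\theta_{k,n}=2\pi q_kn/N$. We have
$$
\sum_ne^{2\pi iqn/N}=0\qquad\text{for integers }0<|q|<N, \tag{3}
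$$
so the table is balanced. By (3), the vectors $(\sin(2\pi qn/N))_n$ for $1\le q\le\lfloor N/2\rfloor$ are pairwise orthogonal. They are nonzero; when $q=N/2$ the entries are $\pm1$. Since $M\le\lfloor N/2\rfloor$, the table is regular. ∎

*Example: multipath.* Suppose that the desired signal arrives along $a$ paths and the interference along $b$ paths. Orthogonality between the two groups is a complete bipartite graph. It is graceful, with labels $0,\dots,a-1$ and $a,2a,\dots,ba$. Hence, for almost all directions, exactly $2ab$ antennas are needed.

## IV. Orthogonalizing All Users

The complete graphs on two and three vertices are graceful, with labels $\{0,1\}$ and $\{0,1,3\}$. The following lemma therefore finishes the proof of Theorem 1(b).

**Lemma 2.** *For $K\ge4$, the complete graph has a balanced regular table with $K(K-1)$ columns.*

*Proof.* We start from a balanced table whose rank is slightly too small, and then deform it.

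*Step 1: the initial table.* Number the users $0,\dots,K-1$. Let $j$ run in unit steps from $-(K-1)/2$ to $(K-1)/2$, and $b$ from $-(K-2)/2$ to $(K-2)/2$. Put
$$
\theta_{k,(j,b)}=2\pi kj/K+b\alpha_k,
$$
with involution $(j,b)\mapsto(-j,-b)$. The real vector $\alpha$ is chosen outside the zero sets of finitely many nonzero analytic functions that appear below.

Orient each edge $e=(k,l)$ so that $k-l\equiv\Delta\pmod K$ with $1\le\Delta\le K/2$, and call $\Delta$ its *class*. Let $B=\lfloor(K-1)/2\rfloor$. A class $\Delta\le B$ has $K$ edges, which form disjoint directed cycles of a common length at least three. For even $K$, the class $K/2$ is a perfect matching.

With $\beta_e=\alpha_k-\alpha_l$ and $\psi_\Delta(j)=e^{2\pi i\Delta j/K}$,
$$
e^{i\theta_{e,(j,b)}}=\sigma_e\psi_\Delta(j)e^{ib\beta_e}
$$
for a sign $\sigma_e$. By (3), every block sum $S_e^b=\sum_je^{i\theta_{e,(j,b)}}$ vanishes. So the table is balanced.

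*Step 2: its kernels.* Keep the columns with $b>0$, and those with $b=0$ and $j>0$. The sine matrix $\Sigma$ on these columns is $M\times M$.

The functions $\psi_{\pm1},\dots,\psi_{\pm B}$, together with $\psi_{K/2}$ for even $K$, are orthogonal. A real vector $(A_e)$ in the left kernel of $\Sigma$ is therefore constrained class by class. In a class $\Delta\le B$, the condition is
$$
\sum_e\sigma_eA_ee^{ib\beta_e}=0\quad\text{for all }b.
$$
This is a Vandermonde system with $K-1$ equations and $K$ unknowns. Its solutions are the multiples of $\sigma_eA_e=a_e$, where
$$
a_e=\prod_{e'\ne e}\frac1{\sin((\beta_e-\beta_{e'})/2)}
$$
and $e'$ runs over the class.

In the class $K/2$, we have $\psi_{-K/2}=-\psi_{K/2}$. The condition becomes $\sum_e\sigma_eA_e\cos(b\beta_e)=0$ for $b=0,\dots,K/2-1$. It has only the zero solution, since the numbers $\cos\beta_e$ are distinct.

Thus the left kernel has dimension $B$, with one basis vector for each class $\Delta\le B$. There are $B$ positive values of $b$. The indicator vectors of these blocks lie in the right kernel, and so form a basis of it.

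*Step 3: balanced deformations.* Fix $b>0$ and $\Delta\le B$. For complex numbers $c_k$, move $\theta_{k,(j,b)}$ with velocity $2\,\mathrm{Re}(c_k\overline{\psi_\Delta(j)})$, and move the opposite column oppositely. By (3),
$$
\dot S_e^b=iK\sigma_ee^{ib\beta_e}(c_k-c_l) \tag{4}
$$
in class $\Delta$, and $\dot S_e^b=0$ in all other classes.

The real parts in (4) can be prescribed arbitrarily. Indeed, if a real vector $(w_e)$ annihilates all of them, then $w_e\sigma_ee^{ib\beta_e}$ is constant along each cycle. The phases $b\beta_e$ are distinct modulo $\pi$, so $w=0$.

For the class $K/2$, use the velocity $c_k\sin\pi j$ with $c_k$ real. It affects only that class, and gives $\mathrm{Re}\,\dot S_e^b=-K\sigma_e\cos(b\beta_e)(c_k-c_l)$. These values too are arbitrary.

Hence the balance equations have a surjective derivative. The balanced tables form a manifold near the initial table, and every velocity that preserves balance to first order is tangent to a curve in it.

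*Step 4: restoring the rank.* Match the classes $\Delta=1,\dots,B$ with the positive blocks $b$. For each matched pair, take three edges $e_1,e_2,e_3$ on one cycle of the class. Put $v_{e_1}=\sin b(\beta_{e_2}-\beta_{e_3})$, define $v_{e_2}$ and $v_{e_3}$ cyclically, and put $v_e=0$ on the remaining edges of the class.

Then $\sum_ev_ee^{-ib\beta_e}=0$ on every cycle, so we can solve $c_k-c_l=v_ee^{-ib\beta_e}$. By (4), $\dot S_e^b=iK\sigma_ev_e$, which is purely imaginary. The sum of these $B$ velocities is therefore tangent to a curve $\Sigma(\tau)$ of sine matrices of balanced tables.

In the bases of Step 2, the pairing that $\Sigma'(0)$ induces between the left and right kernels is diagonal, with entries $K\sum_ea_ev_e$.

We claim that each entry is a nonzero meromorphic function of $\alpha$. Take a fourth edge $e_4$ in the class. A linear relation among the forms $\beta_e$ must have constant coefficients on each cycle. A nontrivial relation whose coefficients sum to zero thus involves at least six edges. It follows that no difference $\beta_e-\beta_{e'}$ with $\{e,e'\}\neq\{e_1,e_4\}$ is proportional to $\beta_{e_1}-\beta_{e_4}$. At a general point of the hyperplane $\beta_{e_1}=\beta_{e_4}$, the term $a_{e_1}v_{e_1}$ therefore has a pole, while the other two terms are finite. This proves the claim.

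For general $\alpha$ the pairing is nonsingular. Consequently $\det\Sigma(\tau)=C\tau^B+O(\tau^{B+1})$ with $C\ne0$, and small nonzero $\tau$ gives the required table. ∎

## V. Two Antennas per Constraint Are Necessary

We now prove Theorem 1(a). Translate the array so that $x_1=0$. A real solution of (1) also satisfies $F(-\omega_e)=0$. Let $Z$ be the complex analytic set of all complex $(u,x)$ with
$$
x_1=0,\qquad F(\omega_e)=F(-\omega_e)=0\quad\text{for all }e.
$$

Suppose that the projection to $u$ has generic rank less than $K$ on every irreducible component of $Z$. Its image then lies in countably many complex submanifolds of dimension less than $K$ [13]. Each of these meets $\mathbb R^K$ in a null set, so almost no real directions admit an array.

We may therefore assume that $Z$ has a smooth connected open piece $\mathcal Z$, of dimension $s$, on which $du_1,\dots,du_K$ are independent. We must show that $N\ge2M$.

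### A. The algebraic relations among the phases

The functions $x_n$ on $\mathcal Z$ generate a free abelian group of rank $r\le N-1$. Let the column vector $y=(y_1,\dots,y_r)^T$ be a basis, and write $x_n=p_ny$ with integer row vectors $p_n$. The Laurent polynomial
$$
f(T)=\sum_{n=1}^NT^{p_n}
$$
has positive coefficients, and its Newton polytope has dimension $r$.

Put $T_e=\exp(i\omega_ey)$, taken componentwise. Let $Y_e\subset(\mathbb C^*)^r$ be the Zariski closure of the values of $T_e$ on $\mathcal Z$. It is irreducible, and both $f(T)$ and $f(T^{-1})$ vanish on it. Its codimension $\delta_e$ is therefore at least one. Our main task is to bound $\sum_e\delta_e$.

The functions $\omega_ey_j$ may satisfy rational linear relations modulo constants. Choose integer combinations $z_1,\dots,z_g$ of them that form a basis, modulo constants, of the group they generate. Then
$$
\omega_ey=c_e+Q_ez \tag{5}
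$$
for constant vectors $c_e$ and integer matrices $Q_e$.

Let $W$ be the Zariski closure of the values of $(u,y)$, and $Y\subset(\mathbb C^*)^g$ that of the values of $t=\exp(iz)$. Both are irreducible. The $z_h$ are polynomials on $W$, and (5) holds on $W$. Each component of $T_e$ is a constant times a monomial in $t$. From now on we regard $T_e$ as a function on $Y$.

On the product $W\times Y$, consider the algebraic one-forms
$$
\eta_h=dt_h/t_h-i\,dz_h,\qquad h=1,\dots,g.
$$

**Lemma 3.** *The graph of $t$ over $\mathcal Z$ is Zariski dense in $W\times Y$. The forms $\eta_1,\dots,\eta_g,du_1,\dots,du_K$ are linearly independent over the function field of $W\times Y$.*

*Proof.* We use Ax's theorem [9, Theorem 3]. It states that if holomorphic functions $\zeta_1,\dots,\zeta_m$ on a connected complex manifold are linearly independent over $\mathbb Q$ modulo constants, then
$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(\zeta,e^\zeta)\ge m+\operatorname{rank}(d\zeta).
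$$

Select $s$ of the coordinates $(u,y)$ that have independent differentials on $\mathcal Z$. Multiply them by constants so that, together with the $iz_h$, they are independent over $\mathbb Q$ modulo constants. Apply Ax's theorem to these $g+s$ functions, and discard the $s$ added exponentials. We find that the Zariski closure of the graph has dimension at least $g+s$.

Next define $\Psi:W\times Y\to(\mathbb C^*)^g$ by $\Psi=t\exp(-iz)$. If $\Psi=1$ at a point, then (5) gives $\exp(i\omega_ey)\in Y_e$ for every $e$, so the corresponding $(u,x)$ lies in $Z$. Since $\mathcal Z$ is open in $Z$, the fiber $\Psi^{-1}(1)$ coincides locally with the graph. This fiber is cut out by $g$ equations, so
$$
s\ge\dim W+\dim Y-g.
$$
The two bounds prove density, and also show that $s=\dim W+\dim Y-g$.

The rank of $d\Psi$ is the rank of the algebraic forms $\eta_h$. It is constant on a dense Zariski open set of smooth points, and this set meets the graph. By the constant rank theorem and the formula for $s$, that rank is $g$.

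Finally, the $\eta_h$ vanish on the graph, while the $du_k$ are independent there. By density, the two families are jointly independent. ∎

**Lemma 4.** $\sum_e\delta_e\le r$.

*Proof.* Let $\mathbb F=\mathbb C(Y)$. Define
$$
\mathcal N_e=\{\nu\in\mathbb F^r:\ \nu\,d\log T_e=0\},
$$
where the $\nu$ are row vectors. This space has dimension $r-\dim Y_e=\delta_e$. We show that the sum of the $\mathcal N_e$ in $\mathbb F^r$ is direct.

By (5), $d\log T_e=Q_e\eta+i\,d(\omega_ey)$ on $W\times Y$. So for $\nu_e\in\mathcal N_e$,
$$
\nu_eQ_e\,\eta=-i\omega_e\,\nu_e\,dy-i(\nu_ey)\,d\omega_e. \tag{6}
$$
Suppose that $\sum_e\nu_e=0$. Divide (6) by $\omega_e$ and sum over $e$. The terms in $dy$ cancel, and the right side becomes a combination of the $du_k$. Lemma 3 gives
$$
\sum_e\frac{\nu_eQ_e}{\omega_e}=0.
$$

The numerators are functions on $Y$, while the $u_k$ are algebraically independent functions on $W$. The linear forms $\omega_e$ are pairwise non-proportional, so their reciprocals have different poles and are linearly independent over $\mathbb F$. Hence $\nu_eQ_e=0$ for every $e$.

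This means that $\nu_e\in U_e\otimes\mathbb F$, where
$$
U_e=\{p\in\mathbb Q^r:\ pQ_e=0\}=\{p\in\mathbb Q^r:\ (py)\,\omega_e\text{ is constant on }\mathcal Z\}.
$$
The sum of the $U_e$ is direct. Indeed, a relation $\sum_ep^{(e)}=0$ with $p^{(e)}\in U_e$ gives $\sum_e\kappa_e/\omega_e=0$, where $\kappa_e=(p^{(e)}y)\omega_e$ is constant. Thus every $\kappa_e$ is zero, so $p^{(e)}y=0$ and $p^{(e)}=0$.

The sum remains direct after extending scalars to $\mathbb F$. Therefore all $\nu_e$ vanish. ∎

### B. Counting the antennas

**Lemma 5.** *If $\delta_e=1$ for some edge, then $N\ge2r$.*

*Proof.* In this case $Y_e$ is the zero set of an irreducible Laurent polynomial $h$. It divides both $f(T)$ and $f(T^{-1})$, so both $h(T)$ and $h(T^{-1})$ divide $f$.

If these two factors are associates, the Newton polytope of $h$ is centrally symmetric. Otherwise their product divides $f$, and its Newton polytope is centrally symmetric. In either case the Newton polytope of $f$ is a Minkowski sum $P+P'$, where $P$ is centrally symmetric of some dimension $\gamma$ with $1\le\gamma\le r$.

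Project $P+P'$ along the directions of $P$. The image has dimension $r-\gamma$, and hence at least $r-\gamma+1$ vertices. Their preimages are disjoint faces, each having $P$ as a Minkowski summand. Each such face has at least as many vertices as $P$, which has at least $2\gamma$. Every vertex is one of the $p_n$, so
$$
N\ge2\gamma(r-\gamma+1)\ge2r.\qquad∎
$$

*Proof of Theorem 1(a).* If every $\delta_e$ is at least two, Lemma 4 gives $2M\le r\le N-1$. Otherwise Lemmas 4 and 5 give $2M\le2r\le N$. ∎

## VI. Null Steering with Planar Arrays

Now let $x_n\in\mathbb R^2$. Let $\omega_1,\dots,\omega_M\in\mathbb R^2$ be the differences between the directions of the interferers and that of the desired user, projected onto the plane of the array. Full gain with exact nulls means that $\sum_ne^{i\langle x_n,\omega_m\rangle}=0$ for every $m$.

**Theorem 2.** *For almost all $(\omega_1,\dots,\omega_M)$, a planar array of $N$ antennas with this property exists if and only if $M\le2\lfloor N/2\rfloor$.*

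For even $N$, the array thus has $N$ exact nulls and no loss of gain. A fixed array allows only $N-1$ nulls in general directions, even with arbitrary weights.

*Proof.* For achievability, give the desired user the label $0$. Give the interferers labels in $\{1,\dots,\lfloor N/2\rfloor\}$, using each label at most twice. Use the table of Section III, and repeat the proof of Lemma 1 with $\xi_n$ along the first axis and $\rho_n\in\mathbb R^2$.

The row of the derivative for interferer $m$ is proportional to $(\sin\theta_{m,n})_n\otimes\omega_m$. Distinct labels give independent sine vectors, and two interferers sharing a label almost surely have non-parallel $\omega_m$. The derivative therefore has rank $M$.

For the converse, repeat the setup of Section V. The $2M$ coordinates of $\omega$ replace $u$, each $y_j$ has two components, and inner products replace products. The proofs of Lemmas 3 and 5 are unchanged.

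Consider the map
$$
(\nu_m)\mapsto\sum_m\nu_m\otimes\omega_m,\qquad\nu_m\in\mathcal N_m\otimes\mathbb F(\omega).
$$
Its target has dimension $2r$. Its kernel is spanned by polynomial solutions that are homogeneous in each $\omega_m$. In such a solution, the multidegree of $\nu_m$ is a common multidegree lowered by one in $\omega_m$. In particular, the nonzero $\nu_m$ have distinct multidegrees.

For such a solution, sum the analogue of (6) over $m$. The terms in $dy$ cancel, and Lemma 3 gives
$$
\sum_m\nu_mQ_m=0,\qquad\nu_my=0\ \text{ for every }m.
$$
Comparing multidegrees, we get $\nu_mQ_m=0$ for every $m$.

Let $\ell_m$ be the dimension, over the function field, of the span of the vectors $py$ with $p\in U_m$. The kernel then has dimension at most $\sum_m(\dim U_m-\ell_m)$. Hence
$$
\sum_mw_m\le2r,\qquad w_m=\delta_m-\dim U_m+\ell_m.
$$
Each $w_m$ is at least one, since $\delta_m\ge\max(1,\dim U_m)$, and $\ell_m\ge1$ when $U_m\ne0$. There are three cases.

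1. If all $w_m\ge2$, then $M\le r\le N-1\le2\lfloor N/2\rfloor$.

2. If $w_m=1$ and $U_m=0$ for some $m$, then $\delta_m=1$. Lemma 5 gives $M\le2r\le2\lfloor N/2\rfloor$.

3. Otherwise, some $m$ has $\delta_m=\dim U_m$ and $\ell_m=1$. Then $Y_m$ is a coset of the subtorus defined by $U_m$. The terms of $f$ must cancel within each class of exponents modulo $U_m$. So there are $q\le\lfloor N/2\rfloor$ classes.

   The vectors $py$ with $p\in U_m$ are parallel, and their inner products with $\omega_m$ are constant. These constants are not all zero, since cancellation occurs. The vectors are therefore constant multiples of one vector. That vector and $q-1$ class representatives determine the array, so the arrays occurring on $\mathcal Z$ form a family of dimension at most $2q$.

   For a fixed array, each of $\omega_1,\dots,\omega_M$ lies on the zero curve of a nonzero entire function. Thus $2M\le s\le2q+M$, and again $M\le2\lfloor N/2\rfloor$. ∎

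## VII. Discussion

For almost all directions, exact orthogonality in a linear array costs two antennas per constraint, both in null steering and in full orthogonalization. Approximate orthogonality is much cheaper. Equidistribution alone lets two antennas approach any number of nulls [1], and lets $K$ antennas approach a $K\times K$ Fourier matrix. Theorem 1 shows that, for almost all directions, these limits are attained only with $2M$ and $K(K-1)$ antennas.

The results concern the number of antennas and give no bound on the aperture, which depends on the Diophantine properties of the directions. The product construction of [2] retains the advantage of explicit positions that require no rational independence. Special directions can also need fewer antennas. For example, equally spaced direction cosines are orthogonalized by a uniform array of $K$ elements.

The lower bound of Theorem 1 holds for every graph, whereas we have matched it only for graceful and complete graphs. By Lemma 1, matching it for any other graph requires only a balanced regular table with $2M$ columns.

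For volumetric arrays, the construction of Section VI gives $3\lfloor N/2\rfloor$ nulls. Our converse does not cover this case, because the directions are then confined to a sphere. The exact count for full orthogonalization with planar arrays also remains open.
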